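# On Energy versus Universality: a Dichotomy for Symmetric Automata Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a symmetric automata network, the nodes of an undirected graph repeatedly apply a local rule to the states of their neighbors. Some rules have an energy function that forces all periods to be at most two. Others can simulate every automata network. We show that, for a large class of rules over arbitrary finite alphabets, these are essentially the only possibilities. The class consists of all rules defined by finitely many linear comparisons, without ties, between the frequencies of neighboring states. Under each of the parallel, block sequential, local clocks and periodic update modes, such a rule either has bounded periods or is strongly universal, and we characterize the rules on each side. In the parallel mode this gives a converse to the theorem of Goles and Olivos. As an application, for almost every symmetric two-player game, a single best-response cycle of length at least three on some graph implies strong universality. We also classify all Life-like rules on graphs under the four modes.

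## 1 Introduction

A classical theorem of Goles and Olivos [3] states that threshold networks with symmetric weights, updated in parallel, only have periods one and two. The explanation is an energy that varies monotonically along orbits [4]. Poljak and Sůra [5] proved the same bound for plurality rules, and Poljak and Turzík [6] extended it to gradients of convex functions. These are sufficient conditions for simple dynamics. They do not tell us what a rule without an energy can do.

Ríos Wilson and Theyssier [1] formalized the opposite extreme. A family of networks is *strongly universal* if it simulates all bounded degree automata networks with linear overhead. Such a family has exponential periods and transients and a PSPACE-hard prediction problem. They asked where the edge of universality lies as the symmetric rule and the update mode vary, and answered this for conjunctive, signed conjunctive and min-max networks. They later showed that the Game of Life is strongly universal on graphs [2].

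Other results also concern particular rules. Majority networks are PSPACE-complete under block sequential updates [7], and several classes of totalistic rules can evaluate Boolean circuits [8]. The closest classification we know is that of Casadei, Castronuovo, Dennunzio and Margara [9]. It treats the sixteen totalistic Boolean rules on cubic graphs, for a different notion of universality based on exact embeddings of orbit graphs.

In this paper we locate the edge of universality for a whole class of rules, over every alphabet and in all four update modes of [1].

**Detailed framework.**

- A *frequency rule* chooses the new state of a node by finitely many linear comparisons between the frequencies of the states of its neighbors. Examples are majority, plurality, median, and best response in any finite symmetric game.
- The rule is *tie-free* if no comparison can end in equality on a finite graph. This holds for almost every choice of coefficients. Our universality constructions never use ties, and our exact classifications assume that there are none.
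- The rule is fixed and the graph is arbitrary. Simulation, universality and update modes are those of [1].

**Our contributions.**

- The main result is a dichotomy. In every update mode, a tie-free frequency rule either has bounded periods or is strongly universal (Theorem 8). The exceptions to strong universality are exactly the following (Theorems 17 and 19).

| Update mode | The rule is strongly universal unless |
|---|---|
| parallel | on the states that occur in attractors, it is a factor of a rule with an energy composed with a symmetry |
| block sequential or local clocks, with parameter at least 2 | all orbits on all graphs end with every node in one and the same state |
| periodic, with period at least 2 | all orbits end in fixed points, even on directed graphs |

- If every state occurs in some fixed point, the parallel case is decided by a finite linear condition (Theorem 16). For instance, an arbitrarily small cyclic bias makes plurality on three states strongly universal. For almost every game, best response is either strongly universal or equivalent, on its attractors, to best response in a common interest game (Corollary 18).
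- We classify all Life-like rules in all four modes (Theorem 20). Exactly 261,542 of the 262,144 classical ones are strongly universal on graphs in the parallel mode.

Some hypothesis on ties is necessary. The conjunctive rule is a frequency rule with ties, and under periodic updates it has unbounded periods without being universal [1].

Gadgets for an unspecified rule cannot be drawn by hand. We instead use the periodic orbits of the rule as clocks, and combine them to hold a node on a decision boundary at chosen times. Heavily weighted clocks were used for majority in [7], and directing symmetric couplings by a multiphase clock goes back at least to the parametron [11]. The new point is that unbounded periods always supply the necessary clocks.

**Organization of the paper.** Sections 2 and 3 give the definitions. Section 4 develops the gadgets and Section 5 proves the dichotomy. Sections 6 and 7 identify the non-universal rules in the parallel and asynchronous modes. Section 8 treats Life-like rules, and Section 9 lists some open directions.

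## 2 Automata networks and families

Graphs are finite, simple and undirected unless stated otherwise. They need not be connected. We identify the states of a finite alphabet $Q$ with the basis vectors of $\mathbb R^Q$, and write $\Delta(Q)$ for their convex hull. Maps between alphabets are extended linearly. For a configuration $x\in Q^V$ on a graph without isolated nodes, put
$$\mu_v(x)=\frac1{\deg v}\sum_{u\sim v}x_u\in\Delta(Q).$$

**Definition 1.** A *frequency rule* is a map $f$ from the rational points of $\Delta(Q)$ to $Q$, together with a finite set $\mathcal L$ of nonzero real linear forms on $\mathbb R^Q$, such that $f(\mu)$ depends only on the signs of $\ell(\mu)$ for $\ell\in\mathcal L$. A point is *strict* if no form of $\mathcal L$ vanishes there. The rule is *tie-free* if all rational points are strict. The *family of $f$* consists of the networks $F(x)_v=f(\mu_v(x))$ on all graphs without isolated nodes.

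Affine comparisons are included, since frequencies sum to one. The signs also define $f$ at all strict real points.

It is convenient to work with weights. A *weighted network* has integers $w(v,u)\ge0$, the multiplicity with which $v$ sees $u$, where $u=v$ is allowed. We require positive rational *masses* $m_v$ such that $m_vw(v,u)=m_uw(u,v)$.

**Lemma 2.** For every weighted network there is a graph, partitioned into classes indexed by the nodes $v$, in which every node of class $v$ has exactly $w(v,u)$ neighbors in class $u$.

*Proof.* Choose $N$ so that all the numbers $Nm_v$ are even integers larger than all weights. Give class $v$ size $Nm_v$, and put a $w(v,v)$-regular circulant graph inside it. For each pair of distinct classes $v,u$ and each $0\le j<Nm_vw(v,u)$, join node $\lfloor j/w(v,u)\rfloor$ of class $v$ to node $j\bmod Nm_u$ of class $u$. The mass condition gives the required degrees. ∎

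Configurations that are constant on classes evolve exactly as in the weighted network. If weights, masses and degrees range over fixed finite sets, the graph has linear size and bounded degree and is computable in logarithmic space. In particular, for frequency rules we may use arbitrary symmetric rational edge weights, with $\mu_v$ the weighted average.

## 3 Update schemes, simulation and universality

A *mode* is a translation-invariant set of $p$-periodic subsets of $\mathbb Z$, not all empty, called *patterns*. The four modes of [1] are:

- parallel: the single pattern $\mathbb Z$;
- block sequential with $b$ blocks: the residue classes modulo $b$;
- local clocks of length $c$: the residue classes with modulus at most $c$;
- periodic of period $p$: all $p$-periodic sets, including the empty set.

Each node $v$ receives a pattern $U_v$. An orbit satisfies $x_v(t+1)=F(x(t))_v$ if $t\in U_v$, and $x_v(t+1)=x_v(t)$ otherwise. Periodic orbits are indexed by $\mathbb Z$. An orbit is *strict* if all the points $\mu_v(x(t))$ are strict. In [1] the time modulo $p$ is stored in the states, which changes periods by a factor of at most $p$.

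A network $G$ *simulates* a network $H$ if $\phi\circ H=G^T\circ\phi$, where $\phi$ encodes the state of each node of $H$ injectively on its own block of nodes of $G$, and the blocks partition $G$. In our simulations the patterns are fixed and $p$ divides $T$.

A family is *strongly universal* if, for every alphabet and degree bound, it simulates all networks with that alphabet and degree bound, with size and $T$ at most linear, through a logarithmic space construction. It is *universal* if it similarly simulates all networks given by polynomial size circuits, with polynomial size and $T$. We apply these words to a rule when they hold for its family. The *prediction problem* asks whether a given node has left its initial state at a given time written in binary.

**Theorem 3 ([1]).**

1. Simulations compose, and strongly universal families are universal.
2. The Boolean networks in which each node computes the AND or the OR of one or two nodes, and is read by at most two nodes, form a strongly universal family.
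3. Universal families have super-polynomial periods and a PSPACE-hard prediction problem. Strongly universal families have exponential periods and transients.

We represent networks by their graphs and patterns. All our simulating networks have bounded degree, so the lower bounds need no computability assumption on $\mathcal L$.

## 4 Signals and switches

Fix a frequency rule $f$ and a mode.

### 4.1 Signals

A *trace* is the sequence $\alpha\in Q^{\mathbb Z}$ of states of a node in a strict periodic orbit. Let $\mathcal T$ be the set of all traces, over all graphs and all assignments of patterns. For a multiple $P$ of $p$, let $\mathcal T_P$ be the finite set of traces coming from orbits of period dividing $P$. These sets are invariant under time shifts.

A *signal* is a rational convex combination $\beta:\mathbb Z\to\Delta(Q)$ of finitely many traces. The *test* $(\ell,t)$, for $\ell\in\mathcal L$ and $t\in\mathbb Z$, is the linear functional $\beta\mapsto\ell(\beta(t))$. A signal is *strict* if no test vanishes on it. Its *response* for a nonempty pattern $U$ is the sequence
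$$t\mapsto f(\beta(t')),\qquad t'=\max\{u\in U: u<t\}.$$
The trace of a node with a nonempty pattern is the response to the strict signal formed by its neighbors.

**Lemma 4 (Driving).** Let $\gamma$ be a signal, $c>0$ a rational number, and $v$ a node of a weighted network. One can attach new nodes to $v$ that contribute $c\gamma(t)$ to the weighted sum seen by $v$. They follow a strict periodic trajectory that does not depend on the behavior of $v$.

*Proof.* Write $\gamma=\sum_jc_j\alpha_j$. For each $j$, take a private copy of a network in which a node $u_j$ has trace $\alpha_j$, and join $u_j$ to $v$ with weight $cc_j$. Multiply the weights inside the copy by a large integer. The orbit is strict and periodic, so the new edge then changes no sign seen by $u_j$. ∎

By driving a single node, we see that the response to a strict signal is a trace. Call a finite, shift-invariant set $\mathcal A\subseteq\mathcal T$ *closed* if no test vanishes identically on it and it contains all responses to strict signals in its convex hull. Every nonempty $\mathcal T_P$ is closed.

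A state is *recurrent* if it occurs in some periodic orbit. Let $R$ be the set of recurrent states. If $f$ is tie-free, every rational $\mu\in\Delta(R)$ is the value at time $0$ of a strict signal, so $f(\mu)\in R$. Hence $f$ restricts to a tie-free rule $f_R$ on $R$.

### 4.2 Switches

Fix a closed set $\mathcal A$, and let $X$ be its convex hull. The tests cut the rational polytope $X$ by finitely many hyperplanes. Two tests define the same hyperplane only if they are proportional on $\mathcal A$.

**Definition 5.** A *switch* $s$ consists of a nonempty pattern $U_s$, a nonzero multiple $\lambda_s$ of a test, and a point $\beta_s$ in the relative interior of $X$. We require that $\lambda_s(\beta_s)=0$, and that every test vanishing at $\beta_s$ is proportional to $\lambda_s$ on $\mathcal A$.

The signals of $X$ near $\beta_s$ with $\lambda_s<0$ all have the same response for $U_s$, which we call $\alpha_s^0$. Those with $\lambda_s>0$ have a common response $\alpha_s^1$. The *coupling* from $s'$ to $s$ is
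$$J(s,s')=\lambda_s(\alpha^1_{s'}-\alpha^0_{s'}).$$

We may rescale $\lambda_s$ by a positive factor. We may also *reverse* $s$, which replaces $\lambda_s$ by $-\lambda_s$ and exchanges the two traces. We write $s[k]$ for the switch $s$ delayed by $k$ steps. Delaying two switches equally preserves their coupling.

**Lemma 6 (Threshold networks).** Take a graph with positive rational edge weights $w_{uv}$. Give each node $v$ a switch $s_v$ and a real threshold $\theta_v$ different from all values of
$$\Sigma_v(y)=\sum_uw_{uv}J(s_v,s_u)y_u,\qquad y\in\{0,1\}^V.$$
Consider the Boolean network in which $v$ has pattern $U_{s_v}$ and is updated to $1$ exactly when $\Sigma_v(y)>\theta_v$.

There is a weighted network with rule $f$, obtained by driving the nodes of this graph, such that for every Boolean orbit $y(t)$ the formula
$$x_v(t)=\alpha_{s_v}^{\,y_v(t)}(t)$$
defines a strict orbit. The driving nodes follow a periodic trajectory independent of $y$.

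*Proof.* Give the edges weights $\varepsilon w_{uv}$, with $\varepsilon>0$ small and rational. Drive $v$ by a signal $\gamma_v\in X$ with weight $c_v=1-\varepsilon\sum_uw_{uv}$. For $y\in\{0,1\}^V$ put
$$\beta_v^y=c_v\gamma_v+\varepsilon\sum_uw_{uv}\alpha_{s_u}^{y_u}\in X.$$
Then $\lambda_{s_v}(\beta_v^y)=\lambda_{s_v}(\beta_v^0)+\varepsilon\Sigma_v(y)$.

The functional $\lambda_{s_v}$ is nonconstant on $X$ and vanishes at the interior point $\beta_{s_v}$. We can therefore choose a rational $\gamma_v$, at distance $O(\varepsilon)$ from $\beta_{s_v}$, for which $\lambda_{s_v}(\beta_v^0)/\varepsilon$ is as close to $-\theta_v$ as we wish. For small $\varepsilon$, every $\beta_v^y$ is then strict and close to $\beta_{s_v}$. Its response is $\alpha^1_{s_v}$ if $\Sigma_v(y)>\theta_v$, and $\alpha^0_{s_v}$ otherwise.

If the formula holds at time $t$, then $v$ sees $\beta_v^{y(t)}(t)$. If $t\in U_{s_v}$, its next state is thus $\alpha_{s_v}^{y_v(t+1)}(t+1)$. If $t\notin U_{s_v}$, then $x_v$, $y_v$ and both traces of $s_v$ are unchanged. So the formula holds at time $t+1$. ∎

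If the switches, weights, thresholds and degrees come from fixed finite sets, one value of $\varepsilon$ and finitely many driving networks suffice.

### 4.3 One-way cycles

A *one-way cycle* is a sequence of switches $(s_i)_{i\in\mathbb Z/m}$ over one closed set such that, for all $i$,
$$J(s_{i+1},s_i)\ne0\qquad\text{and}\qquad J(s_i,s_{i+1})=0.$$

**Proposition 7.** If there is a one-way cycle, then $f$ is strongly universal.

*Proof.* Repeat the cycle an even number of times, so that $m\ge3$ and the product of the forward couplings is positive. After reversing and rescaling switches, all forward couplings equal $1$.

Let $H$ be a network as in Theorem 3(2). For each node $v$ of $H$ take a *column*, that is, a path $(v,0),\dots,(v,m-1)$ in which $(v,i)$ carries the switch $s_i$. Join $(u,m-1)$ to $(v,0)$ whenever $u$ is an input of $v$. All weights are $1$. The threshold is $3/2$ at $(v,0)$ if $v$ is a binary AND, and $1/2$ at all other nodes. Backward couplings vanish, so in the Boolean network of Lemma 6 the node $(v,i)$ copies $(v,i-1)$ for $i\ge1$, and $(v,0)$ computes $H_v$.

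Suppose that at time $t$ each column $v$ is constantly equal to $z_v$. Wait for an update of layer $0$, then for a later update of layer $1$, and so on. Let $\tau(t)$ be the time just after the resulting update of layer $m-1$. Until then that layer holds $z$. Hence at time $\tau(t)$ each column $v$ is constantly equal to $H(z)_v$.

Let $P$ be a common period of the patterns, the traces and the driving networks. Since $\tau(t+P)=\tau(t)+P$, there are $t$ and $k\ge1$ with $\tau^k(t)\equiv t\pmod P$. After repeating the cycle $k$ times, we may assume that $\tau(t)=t+T$ with $P\mid T$.

Let $\phi(z)$ be the configuration given by Lemma 6 at time $t$ when the columns hold $z$. After $T$ steps it becomes $\phi(H(z))$. The block of $v$ is its column together with the attached driving networks, and the content of this block depends only on $z_v$.

It remains to see that the block determines $z_v$. Close one column into a ring. The Boolean orbits $y\equiv0$ and $y\equiv1$ give distinct periodic orbits with the same driving trajectory. By determinism they differ at every time, and in particular at time $t$.

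The number $T$ and the block sizes are bounded independently of $H$. Lemma 2 and Theorem 3 finish the proof. ∎

## 5 Bounded periods or universality

**Theorem 8.** Let $f$ be a frequency rule and fix a mode. If the periods of strict periodic orbits are unbounded, then $f$ is strongly universal. In particular, a tie-free rule either has bounded periods or is strongly universal.

*Proof.* Call $\ell\in\mathcal L$ *tame* if the sequences $t\mapsto\ell(\alpha(t))$, for $\alpha\in\mathcal T$, have a common period. Call it *wild* otherwise. A test is tame or wild according to its form. Let $K$ be a multiple of $p$ that is such a common period for all tame forms.

If all forms were tame, the signs seen by each node of a strict periodic orbit would be $K$-periodic, and so would its trace. Hence there is a wild form. We use it to construct a one-way cycle.

*Step 1: a wild test is localized in time.* Call two tests *equivalent* if they are proportional on $\mathcal T$. No test vanishes identically on $\mathcal T$, so this is an equivalence relation. It is invariant under time shifts, and a test equivalent to a tame test is tame.

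Suppose that $(\ell,t)$ is equivalent to $(\ell,t+k)$, with $k\ne0$. Then, for some constant $c$, we have $\ell(\alpha(u+k))=c\,\ell(\alpha(u))$ for all traces $\alpha$ and all times $u$. Traces are periodic, so $c=\pm1$ and $\ell$ is tame.

The class of a wild test therefore contains each form at most once. Up to shifts there are finitely many classes, so there is a constant $D$ such that equivalent wild tests are at most $D$ steps apart. Call a wild form $\ell$ *leading* if $(\ell,0)$ is not equivalent to any test at a negative time. Every wild test at time $t$ is equivalent to a test with a leading form at a time in $[t-D,t]$. Put $E=D+p$.

*Step 2: choice of a closed set.* For each leading form $\ell'$, choose a trace $\alpha$ and a time $t$ with
$$\ell'(\alpha(t))\ne\ell'(\alpha(t+K)).$$
This trace is not constant, so it is the response to a strict signal $\beta$ for a nonempty pattern $U$. Choose a multiple $P$ of $p$ such that:

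1. all these signals $\beta$ lie in the convex hull $X$ of $\mathcal T_P$;
2. for each leading form $\ell$, no test at a time in $[-2E,-1]$ is proportional to $(\ell,0)$ on $\mathcal T_P$.

There are finitely many conditions, and each is witnessed by finitely many traces, so such a $P$ exists. We work with switches over $\mathcal T_P$.

*Step 3: each leading form reads a switch.* We claim that for every leading form $\ell'$ there are a leading form $\ell$, a switch $s$ with $\lambda_s=(\ell,0)$, and an integer $r\in[1,E]$ such that
$$\ell'\big(\alpha_s^1(r)-\alpha_s^0(r)\big)\ne0\qquad\text{and}\qquad\alpha_s^0=\alpha_s^1\ \text{ on }[-E,0].\tag{1}$$

Take $\alpha,t,\beta,U$ from Step 2. The signals $\beta$ and $\beta(\cdot+K)$ agree on all tame tests. Since $p\mid K$, their responses are $\alpha$ and $\alpha(\cdot+K)$, which $(\ell',t)$ distinguishes. Perturb both signals slightly into the relative interior of $X$, without changing any sign, so that the segment between them crosses the test hyperplanes one at a time. No tame test vanishes on this segment.

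At some crossing, the value of $(\ell',t)$ on the response changes. This crossing, together with $U$, defines a switch. The response at time $t$ is determined by the tests at one time in $[t-p,t-1]$, so one of those tests vanishes at the crossing. That test is wild. It is therefore equivalent to some $(\ell,t_0)$ with $\ell$ leading and $t-E\le t_0\le t-1$. Shifting time so that $t_0=0$ gives the first part of (1).

By condition 2, no test at a time in $[-2E,-1]$ changes sign at the crossing. Since $p\le E$, this gives the second part.

*Step 4: closing the cycle.* The map $\ell'\mapsto\ell$ on the finite nonempty set of leading forms has a cycle. We obtain periodic sequences of forms $\ell_i$, switches $s_i$ with test $(\ell_i,0)$, and delays $r_i\in[1,E]$, such that (1) holds for $\ell_{i+1}$, $s_i$ and $r_i$. Put $t_0=0$ and $t_{i+1}=t_i+r_i$.

The first part of (1) gives $J(s_{i+1}[t_{i+1}],s_i[t_i])\ne0$. The two traces of $s_{i+1}[t_{i+1}]$ agree at time $t_i$ by the second part, so $J(s_i[t_i],s_{i+1}[t_{i+1}])=0$. A delay by $P$ changes nothing, so the sequence $s_i[t_i]$ is periodic in $i$. It is a one-way cycle, and Proposition 7 applies. ∎

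## 6 Effect of symmetry: a converse to the period-two theorem

In this section the mode is parallel, except in Lemma 10.

### 6.1 Walls and the influence graph

The strict points of $\Delta(Q)$ split into convex *chambers* according to their signs. A *wall* $W$ is a common facet of two chambers on which $f$ takes different values $q_W^0$ and $q_W^1$. Put $d_W=q_W^1-q_W^0$. Let $\ell_W$ be a linear form that vanishes on $W$ and is positive on the side of $q^1_W$. Reversing the wall changes the signs of both $d_W$ and $\ell_W$. Put
$$J(W,W')=\ell_W(d_{W'}).$$
The *influence graph* of $f$ has the walls as vertices, with an arc $W'\to W$ whenever $J(W,W')\ne0$. Loops count as cycles.

**Lemma 9.** For strict points $\mu,\mu'$, the vector $f(\mu')-f(\mu)$ is a sum of vectors $d_W$, over suitably oriented walls satisfying $\ell_W(\mu)<0<\ell_W(\mu')$.

*Proof.* Move both points inside their chambers to interior points in general position, and follow the segment between them. ∎

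Order the strongly connected components $C_1,\dots,C_m$ of the influence graph so that no arc goes to an earlier component. Let $\pi_k:Q\to Q_k$ be the quotient that identifies the two states of each wall in $C_{k+1}\cup\dots\cup C_m$. Its kernel $V_k\subseteq\mathbb R^Q$ is spanned by the vectors $d_W$ of these walls. Thus $Q_m=Q$, the map $\pi_0\circ f$ is constant on strict points, and
$$\ell_W\text{ vanishes on }V_k\quad\text{for all }W\in C_1\cup\dots\cup C_k.\tag{2}$$

**Lemma 10.** Let $f$ be tie-free with an acyclic influence graph. Then in every mode, and even on directed graphs, every orbit ends in a fixed point. If $f$ is also onto, then $|Q|=1$.

*Proof.* Each component is a single wall without a loop, so the forms in (2) vanish even on $V_{k-1}$. By Lemma 9, $\pi_kf(\mu)$ depends only on $\pi_{k-1}\mu$. By induction on $k$, the projection $\pi_kx(t)$ of any orbit is eventually constant. If $f$ is onto, the same induction shows that each $Q_k$ is a singleton. ∎

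**Definition 11.** The rule $f$ is *reciprocal* if the forms $\ell_W$ can be rescaled by positive factors so that $J(W,W')=J(W',W)$ whenever $W$ and $W'$ lie in the same strongly connected component.

This is a finite linear feasibility condition on the factors. It does not depend on the orientations of the walls.

### 6.2 Rules with an energy

**Definition 12.** The rule $f$ is a *potential cascade* if there are

- quotients $\pi_k:Q\to Q_k$ for $0\le k\le m$, each refining the previous one, with $|Q_0|=1$ and $Q_m=Q$,
- symmetric bilinear forms $S_k$ on $\mathbb R^{Q_k}$, and
- functions $h_k:Q_k\times\Delta(Q_{k-1})\to\mathbb R\cup\{-\infty\}$,

such that, for every $k\ge1$ and every rational $\mu$, the class $\pi_kf(\mu)$ is the unique maximizer of
$$u_k(a,\mu)=S_k(a,\pi_k\mu)+h_k(a,\pi_{k-1}\mu)$$
over $a\in Q_k$, and the maximum is finite.

With one level, this is the gradient structure of [6]. The next proof is the classical energy argument of [4, 6], applied one level at a time.

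**Proposition 13.** All periodic orbits of a potential cascade have period at most two.

*Proof.* Suppose that $\pi_{k-1}x(t)$ has become 2-periodic. Write $z=\pi_kx$ and $\nu_v(t)=\pi_{k-1}\mu_v(x(t))$, and define
$$\mathcal E(t)=\sum_v\deg(v)\Big[u_k\big(z_v(t+1),\mu_v(x(t))\big)+h_k\big(z_v(t),\nu_v(t-1)\big)\Big].$$
All terms are finite. The symmetry of $S_k$ and of the graph, together with $\nu_v(t-2)=\nu_v(t)$, gives
$$\mathcal E(t)-\mathcal E(t-1)=\sum_v\deg(v)\Big[u_k\big(z_v(t+1),\mu_v(x(t))\big)-u_k\big(z_v(t-1),\mu_v(x(t))\big)\Big].\tag{3}$$
Each term is nonnegative, and it is positive unless $z_v(t+1)=z_v(t-1)$. The energy takes finitely many values, so $z$ becomes 2-periodic. Conclude by induction on $k$. ∎

**Proposition 14.** A tie-free, onto, reciprocal rule is a potential cascade. If its forms have algebraic coefficients, its transients are polynomially bounded.

The passage from monotonicity to convexity in this proof is a special case of the theorem of Saks and Yu [10]. We include the argument.

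*Proof.* Rescale the forms as in Definition 11, and use the quotients of Section 6.1. Since $f$ is onto, $|Q_0|=1$.

*The form $S_k$.* The space $V_{k-1}$ is spanned by the vectors $d_W$ with $W\in C_k\cup\dots\cup C_m$. For two such walls put
$$S(d_W,d_{W'})=\begin{cases}\ell_W(d_{W'})&\text{if }W\in C_k,\\0&\text{otherwise.}\end{cases}$$
This array is symmetric by reciprocity and (2). Each row respects all linear relations among the generators, hence so does each column. It therefore defines a symmetric bilinear form on $V_{k-1}$. The form vanishes when one argument lies in $V_k$, so it descends to $\pi_kV_{k-1}$. Extend it to a symmetric form $S_k$ on $\mathbb R^{Q_k}$.

Let $\mu,\mu'$ be strict points with $\pi_{k-1}\mu=\pi_{k-1}\mu'$. By (2), the walls given by Lemma 9 lie in $C_k\cup\dots\cup C_m$. Summing over those that lie in $C_k$, we get
$$S_k\big(\pi_kf(\mu')-\pi_kf(\mu),\ \pi_k\mu'-\pi_k\mu\big)=\sum_W\ell_W(\mu'-\mu)\ge0.\tag{4}$$
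The inequality is strict if $\pi_kf(\mu')\ne\pi_kf(\mu)$, because the sum is then nonempty.

*The function $h_k$.* Fix a rational $\nu\in\Delta(Q_{k-1})$, and let $\Phi$ be the polytope of all $\mu$ with $\pi_{k-1}\mu=\nu$. We work in its affine hull. Since $f$ is tie-free, no form of $\mathcal L$ vanishes identically on $\Phi$.

For strict $\mu\in\Phi$, let $\Gamma(\mu)$ be the gradient of the affine function $\xi\mapsto S_k(\pi_kf(\mu),\pi_k\xi)$. The field $\Gamma$ is constant on each chamber of $\Phi$. By (4), its jump across a facet pairs nonnegatively with every vector crossing that facet, so the jump is normal to the facet. Hence $\Gamma$ is curl-free in the sense of distributions. As $\Phi$ is convex, $\Gamma$ is the gradient of a continuous piecewise affine function $\psi$. This function is convex, again by (4). Normalize it to vanish at some point of $\Phi$.

On a chamber where $\pi_kf=a$, we have $\psi(\xi)=S_k(a,\pi_k\xi)+h_k(a,\nu)$ for some constant $h_k(a,\nu)$. The constant does not depend on the chamber, since affine pieces of a convex function with equal gradients coincide. Put $h_k(a,\nu)=-\infty$ if $a$ does not occur on $\Phi$. Then $\psi=\max_au_k(a,\cdot)$.

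By strictness in (4), different classes have different gradients. The set where one piece equals $\psi$ is convex with nonempty interior. If it met a chamber of another class, the two pieces would agree on an open set, which is impossible. So the maximizer is unique at strict points, and $f$ is a potential cascade.

*Transients.* The finite values of $h_k$ are uniformly bounded, so $\mathcal E=O(n^2)$ on graphs with $n$ nodes. With algebraic coefficients, Liouville's inequality gives $|\ell(\mu_v(x))|\ge\delta=n^{-O(1)}$ for all $\ell\in\mathcal L$.

Consider a nonzero term of (3). Put $\mu=\mu_v(x(t))$ and $\mu'=\mu_v(x(t-2))$, and let $a=\pi_kf(\mu)$ and $b=\pi_kf(\mu')$. The function $u_k(a,\cdot)-u_k(b,\cdot)$ is affine on the segment from $\mu$ to $\mu'$. By (4) it decreases by $\Omega(\delta)$ along the whole segment. It stays positive on an initial fraction $\Omega(\delta)$ of the segment, where no sign changes. Its value at $\mu$ is therefore $\Omega(\delta^2)$.

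So the equality $z(t+1)=z(t-1)$ occurs within $O(n^2/\delta^2)$ steps. It then persists, because $z(t)$ determines $z(t+1)$. The number of levels is constant. ∎

### 6.3 The explicit criterion

A state is *stable* if it occurs in a strict fixed point on some graph. For example, all states are stable if all uniform configurations are strict fixed points. A rule whose states are all stable is onto.

**Proposition 15.** If all states of a frequency rule are stable and the rule is not reciprocal, then it is strongly universal.

*Proof.* The constant sequences form a closed set with convex hull $\Delta(Q)$. A generic point of a wall is a switch over this set, and the two definitions of $J$ agree. By Lemma 6 and Theorem 8, it suffices to build threshold networks on walls with unbounded periods.

For a closed walk $(W_i)_{i\in\mathbb Z/r}$ in the influence graph, put $a_i=J(W_i,W_{i-1})\ne0$ and $b_i=J(W_i,W_{i+1})$.

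*Case 1: some closed walk has $\prod|a_i|>\prod|b_i|$.* Choose numbers $b_i'>|b_i|$ with $\prod b_i'=\prod|a_i|$, and solve $w_{i+1}b_i'=w_i|a_i|$ around the walk. Approximating the solution gives positive rationals with $w_i|a_i|>w_{i+1}|b_i|$ for all $i$.

Build a ring that follows the walk $2n$ times. Give the edge from $i-1$ to $i$ weight $w_i$, and give node $i$ the threshold $(w_ia_i+w_{i+1}b_i)/2$. Each node copies or negates its predecessor, whatever its successor does. The number of negations is even, so the network is conjugate to a rotation of $2nr$ bits. Its periods are unbounded as $n$ grows.

*Case 2: there is no such walk.* Then every arc on a cycle has a reverse arc. Applying the hypothesis to reversed walks gives $\prod|a_i|=\prod|b_i|$ for all closed walks. As in Kolmogorov's criterion for reversible Markov chains, products along paths now define a rescaling that makes $|J|$ symmetric on each component. Since $f$ is not reciprocal, some couplings $J(W,W')$ and $J(W',W)$ have opposite signs. After reversing and rescaling, we have $J(W,W')=1$ and $J(W',W)=-1$.

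A *clock* consists of a $W$-node with threshold $50$ and a $W'$-node with threshold $-50$, joined with weight $100$. The first copies the second, and the second negates the first. Both repeat the word $1100$. An additional edge of weight $10$ to a node of the opposite type does not disturb them.

Take a ring of $4n$ nodes with unit weights, of type $W$ at even positions and $W'$ at odd positions. Join each ring node, with weight $10$, to a node of the opposite type in each of two private clocks.

- For even $i$, let these two clock nodes both equal $1$ exactly when $t\equiv i\pmod4$, and use the threshold $20.5$.
- For odd $i$, let them both equal $0$ exactly when $t\equiv i\pmod4$, and use the threshold $-0.5$.

Then $y_i(t+1)=0$ unless $t\equiv i\pmod4$. When $t\equiv i$, the successor of $i$ is in state $0$. So node $i$ copies its predecessor if $i$ is even, and negates it if $i$ is odd. Every four steps the ring rotates a word of $n$ bits, and the periods are again unbounded. ∎

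**Theorem 16.** Let $f$ be tie-free with all states stable.

1. If $f$ is reciprocal, it is a potential cascade, all its periods are at most two, and it is not universal.
2. Otherwise $f$ is strongly universal.

If the forms have algebraic coefficients, prediction is in P in the first case and PSPACE-complete in the second.

*Proof.* Combine Propositions 13–15 with Theorem 3. In the first case the whole orbit can be computed in polynomial time. In the second, direct simulation uses polynomial space. ∎

**Example (biased plurality).** Let $Q=\mathbb Z/3$ and $0<\varepsilon<1/2$. Each node chooses a state $i$ maximizing $\mu_i+\varepsilon\mu_{i-1}$. Uniform configurations are strict fixed points. The wall $W_i$ between $i$ and $i+1$ has the form $\mu_{i+1}-(1-\varepsilon)\mu_i-\varepsilon\mu_{i-1}$, so
$$J(W_{i+1},W_i)=-(1-2\varepsilon),\qquad J(W_i,W_{i+1})=-(1+\varepsilon).$$
Reciprocity would force $(1-2\varepsilon)^3=(1+\varepsilon)^3$. By Proposition 15 the rule is strongly universal, however ties are broken. At $\varepsilon=0$, with a fixed order for breaking ties, all periods are at most two [5].

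**Example (two states).** A tie-free Boolean frequency rule is strongly universal exactly when it is not a monotone function of the frequency of $1$. Indeed, all vectors $d_W$ are equal up to sign, so reciprocity fails exactly when there is both an increasing and a decreasing wall.

Theorem 16 applies because both states of a nonconstant rule are stable. If $f$ differs at the two ends of $\Delta(Q)$, fixed points on a single edge show this. If it equals, say, $0$ at both ends, then $0$ is stable. Two adjacent nodes in state $1$, driven by the constant $0$ with a suitable weight, then stay in state $1$.

### 6.4 The general case

Without stability, a symmetry of the alphabet can lengthen periods harmlessly. Fix an irrational $\theta\in(1/2,1)$. Let $g(\mu)=a$ if $\mu_a>\theta$ for some $a\in\{1,2,3\}$, and $g(\mu)=0$ otherwise. This is a potential cascade with one level. Composing it with a cyclic permutation of $1,2,3$ gives a rule that has orbits of period three, but whose periods all divide six. The next theorem shows that there is no further phenomenon.

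**Theorem 17.** For a tie-free frequency rule $f$ with set of recurrent states $R$, the following are equivalent.

1. The rule $f$ is not universal.
2. The rule $f$ is not strongly universal.
3. The periods of $f$ are bounded.
4. There are a potential cascade $g$ on a finite alphabet $Q'$, a permutation $\sigma$ of $Q'$ with $g\circ\sigma=\sigma\circ g$, and a surjection $\pi:Q'\to R$, such that $f(\pi\mu)=\pi\sigma g(\mu)$ for all rational $\mu\in\Delta(Q')$.

*Proof.* The first three statements are equivalent by Theorems 3 and 8.

Assume 4. By Proposition 13 and commutation, the periods of $\sigma\circ g$ divide twice the order of $\sigma$. Every periodic orbit of $f$ uses only states of $R$, so it is the image under $\pi$ of an orbit of $\sigma\circ g$. This gives 3.

Assume 3, and let $K$ be a common period. Take the finite set $\mathcal T$ as the alphabet $Q'$. A rational distribution on $\mathcal T$ defines a signal, and we let $g$ return the response to this signal. Then $g$ is a tie-free frequency rule whose forms are the tests. Put $\sigma\alpha=\alpha(\cdot+1)$ and $\pi\alpha=\alpha(0)$. Both identities in 4 hold by definition.

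Every periodic orbit of $f$ gives a fixed point of $g$, in which each node holds its own trace. So all states of $g$ are stable.

Now let $y(j)$ be a periodic orbit of $g$. For every $t$, evaluating the traces of $y(j)$ at time $t+j$ gives a periodic orbit of $f$, indexed by $j$. This orbit and all traces are $K$-periodic, so $y(j+K)=y(j)$. Hence $g$ has bounded periods. By Theorem 16 it is a potential cascade. ∎

### 6.5 Best-response networks

A symmetric two-player game is given by a real matrix $M$ indexed by $Q\times Q$. The matrix itself need not be symmetric. When it is, the two players receive equal payoffs, and the game is a *common interest game*. The best-response rule chooses the strategy $i$ maximizing $M(i,\mu)$. Its forms are $M(i-j,\cdot)$ for $i\ne j$.

**Corollary 18.** Suppose that the entries of $M$ are algebraically independent over $\mathbb Q$, as holds for almost every game. Then the following are equivalent.

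1. On some graph, best response has a periodic orbit of period at least three.
2. Best response is strongly universal.
3. Its restriction to the recurrent strategies is not the best-response rule of a common interest game.

*Proof.* The rule is tie-free. Theorem 3 gives $2\Rightarrow1$, and Proposition 13 gives $1\Rightarrow3$. Suppose that 2 fails. Let $K$ be the least common period of all traces, and let $g$ be the rule in the proof of Theorem 17.

We first show that tests $(\ell,t)$ and $(\ell',t')$ with $t\not\equiv t'\pmod K$ are not proportional on $\mathcal T$. The forms are injective on $Q$, so proportionality would give a map $\rho:R\to R$ with $\alpha(t')=\rho(\alpha(t))$ for all traces. By minimality of $K$, some $a\in R$ has $\rho a\ne a$. For any other $b\in R$ we would have
$$\ell(a)\,\ell'(\rho b)=\ell(b)\,\ell'(\rho a).$$
As polynomials in the entries of $M$, the left side involves column $a$ and the right side does not. This contradicts algebraic independence.

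Each wall $W$ of $g$ therefore belongs to a single time $t_W$ modulo $K$, and its two states differ only at time $t_W+1$. So an arc $W'\to W$ forces $t_W\equiv t_{W'}+1$. If $|\mathcal T|\ge2$, Lemma 10 gives a cycle in the influence graph of $g$. Since $g$ is reciprocal, an arc of this cycle has a reverse arc, and thus $K\mid2$. If $|\mathcal T|=1$, then $K=1$.

An orbit of period at most two gives a fixed point on the bipartite double cover. So all states of $f_R$ are stable, and $f_R$ is reciprocal by Theorem 16. All its couplings $M(i-j,i'-j')$ are nonzero, so Proposition 14 gives a cascade with at most one level. Thus $f_R(\mu)$ maximizes $S(i,\mu)+h_i$ with $S$ symmetric. It is the best-response rule of the symmetric matrix $S(i,j)+h_i+h_j$, and 3 fails. ∎

## 7 Effect of asynchronism

Two blocks already remove every obstruction that comes from an energy.

**Theorem 19.** Let $f$ be a tie-free frequency rule.

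1. Fix a block sequential mode with at least two blocks, or a local clocks mode of length at least two. Then $f$ is strongly universal if and only if at least two states are recurrent in that mode.
2. Fix a periodic mode of period at least two. Then $f$ is strongly universal if and only if its influence graph has a cycle. Otherwise all orbits end in fixed points, even on directed graphs.

*Proof.* In case 1 every node is updated, so $f_R$ is onto. By Lemma 10, its influence graph has a cycle exactly when $|R|\ge2$. In case 2 the empty pattern is allowed, so $R=Q$. In both cases, if the influence graph of $f_R$ is acyclic, Lemma 10 shows that all periodic orbits are fixed points.

It remains to prove strong universality when the influence graph of $f_R$ has a cycle $(W_i)$. Suppose that it fails. By Theorem 8 the set $\mathcal T$ is finite, hence closed. Let $X$ be its convex hull. The mode contains a pattern $b\mathbb Z$ with $b\ge2$.

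Evaluation at time $0$ is an affine map from $X$ onto $\Delta(R)$, so it maps relative interior onto relative interior. We can therefore choose switches $s_i$ with pattern $b\mathbb Z$ and test $(\ell_{W_i},0)$ such that $\beta_{s_i}(0)$ lies in the relative interior of $W_i$. At times $1,\dots,b$, the two traces of $s_i$ differ by $d_{W_i}$. Hence
$$J(s_{i+1}[a],s_i)\ne0\qquad(1\le a\le b).\tag{5}$$
By Proposition 7, the periodic sequence $s_i[ai]$ is not a one-way cycle. So for each $a\in[1,b]$ there is an index $i$ with
$$J(s_i,s_{i+1}[a])\ne0.\tag{6}$$

Call a switch $s$ *readable at time $t$* if $\lambda_s$ is proportional on $\mathcal T$ to a test at time $t$. In that case $\lambda_s(\alpha)$ depends only on $\alpha(t)$. If moreover $J(s,s')\ne0$, the two traces of $s'$ differ at time $t$. It follows that $s'$ is readable at its last update before $t$.

Let $Z_i$ be the set of times in $b\mathbb Z$ at which $s_i$ is readable. It is periodic and contains $0$. The preceding observation and (5) give $Z_{i+1}\subseteq Z_i$. Going around the cycle, all the sets $Z_i$ equal one set $Z$.

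Now use (6) with $a=1$. Since $b\ge2$, the last update of $s_{i+1}[1]$ before a time $t\in Z$ is $t-b+1$. Thus $t-b\in Z$, and so $Z=b\mathbb Z$.

Finally use (6) with $a=b$. The switches $s=s_i$ and $s'=s_{i+1}[b]$ have the same pattern and nonzero couplings in both directions. Apply Lemma 6 to a single edge carrying these switches, with thresholds chosen so that each node copies or negates the other. A simultaneous update is then a permutation of $\{0,1\}^2$ other than the identity. It has a periodic orbit on which both bits vary.

The resulting trace $\alpha\in\mathcal T$ of the first node agrees with $\alpha_s^0$ at one time in $b\mathbb Z$, and with $\alpha_s^1$ at another. The switch $s'$ is readable at both times, so
$$\lambda_{s'}(\alpha_s^0)=\lambda_{s'}(\alpha)=\lambda_{s'}(\alpha_s^1).$$
This contradicts (5). ∎

## 8 A case study: Life-like networks

A *Life-like rule* is given by two finite sets $B,S\subset\mathbb N$. A dead node becomes alive when its number of live neighbors is in $B$. A live node stays alive when this number is in $S$. In all other cases the node is dead at the next step. These rules use counts and depend on the node's own state, so they are not frequency rules. The Game of Life, treated in [2], has $B=\{3\}$ and $S=\{2,3\}$.

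An *initial segment* is a set $\{0,\dots,a-1\}$ with $a\ge0$.

**Theorem 20.** A Life-like rule is strongly universal in the parallel mode unless $B$ is empty or both $B$ and $S$ are initial segments. In the other three modes, with parameter at least two, it is strongly universal unless $B$ is empty. In the exceptional cases all periods are at most two.

*Proof.* If $B=\emptyset$, no node is ever born, so all periodic orbits are fixed points. If $B$ and $S$ are initial segments of sizes $a$ and $b$, a node in state $x$ with $k$ live neighbors is next alive exactly when $k+(a-b)x<a$. This is a threshold network with a symmetric weight matrix, so its parallel periods are at most two [3].

For the constructions, fix an integer $\omega$ larger than all elements of $B\cup S$. An edge or loop of weight $\omega$ in both directions is *heavy*. A node with a live heavy neighbor is dead after its update.

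*An orbit of period three.* For each non-exceptional rule, we build a weighted network in which some node is alive exactly at the times divisible by three. In the first two cases the nodes are $u_i$ and $z_i$ for $i\in\mathbb Z/3$. They all have heavy loops, and $u_i$ and $z_i$ are alive exactly when $t\equiv i\pmod3$.

- Suppose that $0\notin B$ and $a\in B$. Join the $u_i$ in a triangle of weight $a$. Let $z_{i+1}$ see $u_i$ with weight $a$, and let $u_i$ see $z_{i+1}$ with weight $\omega$. Each node counts $a$ just before its birth. At its other dead time, $u_i$ counts $a+\omega$ and $z_i$ counts $0$.
- Suppose that $0\in B$, $k\notin B$ and $k+1\in B$. Join the $u_i$ in a triangle of weight $k$. Let $z_{i-1}$ see $u_i$ with weight $k$, and let $u_i$ see $z_{i-1}$ with weight $1$. Just before birth, $u_i$ counts $k+1$ and $z_i$ counts $0$. At the other dead time, both count $k$.
- Suppose that $0\in B$, $j\notin S$ and $j+1\in S$. Take two nodes $z$ and $u$. Let $z$ see $u$ with weight $\omega$. Let $u$ see $z$ with weight $1$ and itself with weight $j$. Then $(z,u)$ runs through $(1,1),(0,1),(0,0)$.

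These cases cover all non-exceptional rules. Masses exist because unequal weights occur only on pendant edges. Call this network the *timer*, and let $z$ be a node alive exactly at the multiples of three. Its counts $c_1$ and $c_2$ at times $1$ and $2$ satisfy $c_1\notin B$ and $c_2\in B$.

*Parallel simulation.* Let $H$ be a bounded degree network on an alphabet $A$. For each node $v$ of $H$ make three groups of nodes $X_v^0,X_v^1,X_v^2$. The first and third are indexed by $A$, and the second by the possible input tuples of $v$. Put heavy edges and loops everywhere inside each group. Also put heavy edges between

- $q\in X_u^0$ and $\xi\in X_v^1$, when $u$ is an input of $v$ and $q\ne\xi_u$;
- $\xi\in X_v^1$ and $q\in X_v^2$, when $H_v(\xi)\ne q$;
- $q\in X_v^2$ and $q'\in X_v^0$, when $q\ne q'$.

Give $X_v^i$ a private timer delayed by $i$ steps, in which the group replaces $z$. Each member has the mass of $z$ and the same weights to and from the other timer nodes.

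We maintain the following invariant. At times $t\equiv i\pmod3$, each group of layer $i$ has exactly one live member, and the other groups have none. The timers then run undisturbed.

At time $i$, the heavy edges inside a group of layer $i$ make all its members dead at the next step. At time $i+1$, each member counts $c_1$ plus a multiple of $\omega$, and stays dead. At time $i+2$, it counts $c_2$ plus a multiple of $\omega$. It is therefore born exactly when it has no live neighbor in the preceding layer.

By the choice of edges, exactly one member of each group is born. It is the current input tuple in layer $1$, and the new state of $v$ in layers $2$ and $0$. So the invariant holds, and three steps simulate one step of $H$.

*Two blocks.* It remains to treat rules with $0\in B$. Remove the timers, and insert between $X_v^2$ and $X_v^0$ one more copying group $X_v^3$ indexed by $A$. Update layer $i$ at the times $t\equiv i\pmod2$. The invariant is now that each group of layer $i$ has one live member at times $i+1$ and $i+2$ modulo $4$, and none at other times.

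At time $i$, layers $i$ and $i+1$ are dead and layer $i-1$ holds the data. Since $0\in B$, exactly the correct members of layer $i$ are born. At time $i+2$, the heavy edges inside each group clear the layer. At time $1$, only layers $3$ and $0$ have live members, and both encode the current configuration of $H$. So four steps simulate one step of $H$.

A two-block scheme is also a local clocks scheme. After inserting idle steps, parallel and two-block schemes belong to every block sequential or periodic mode with parameter at least two. In all the constructions, Lemma 2 gives graphs of linear size. ∎

Among the $2^{18}$ rules with $B,S\subseteq\{0,\dots,8\}$, there are $512$ with $B=\emptyset$, and $9\cdot10$ others in which both sets are initial segments. The remaining $261{,}542$ are strongly universal in the parallel mode.

## 9 Perspectives

**Deciding universality.** The criteria of Theorems 16 and 19(2) are finite computations on the walls. Those of Theorems 17 and 19(1) involve the set of recurrent states, for which we have no algorithm. We do not know whether universality is decidable for all tie-free rules with algebraic coefficients.

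**Ties and memory.** Theorem 8 confines all intermediate behavior of frequency rules to orbits that meet a tie. It would be useful to know which intermediate behaviors are possible besides that of conjunctive networks. Rules that depend on the node's own state also remain open beyond Section 8. This includes outer-totalistic rules with infinite sets $B$ or $S$.

**Restricted graphs.** Our simulations have bounded degree, but the bound depends on the rule, and the graphs are neither planar nor lattices. In particular, Theorem 20 says nothing about Life-like rules on the square grid. One may ask for the least degree at which a given non-reciprocal rule becomes universal.
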